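\documentclass[10pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\def\A{{\mathbb A}}\def\C{{\mathbb C}}\def\R{{\mathbb R}}\def\Q{{\mathbb Q}}\def\Z{{\mathbb Z}}
\def\W{{\mathcal W}}\def\g{{\mathfrak g}}\def\fa{{\mathfrak a}}\def\fk{{\mathfrak k}}\def\fn{{\mathfrak n}}
\def\ii{{\rm i}}\def\spl{{\rm sp}}\def\fin{{\rm fin}}
\def\Ad{{\rm Ad}}\def\Aut{{\rm Aut}}\def\rk{\operatorname{rk}}
\def\GL{{\rm GL}}\def\SL{{\rm SL}}\def\Sp{{\rm Sp}}\def\GSp{{\rm GSp}}\def\U{{\rm U}}
\def\<{\langle}\def\>{\rangle}

\title[Algebraicity of adjoint $L$-values]{Algebraicity of adjoint $L$-values for quasi-split groups:\\ the rationality field and the archimedean constant}
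\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $\Pi$ be a $C$-algebraic globally generic cuspidal representation of a quasi-split reductive group over $\Q$. Assuming the Lapid--Mao conjecture and temperedness at infinity, S.-Y.~Chen wrote the adjoint $L$-value of $\Pi$ as the product of a Petersson pairing, an undetermined archimedean constant, and an element of $\Q(\Pi_f)\cdot\Q^{\rm ab}$. For every quasi-split group, we remove $\Q^{\rm ab}$ and determine the constant up to a rational factor. Archimedean Whittaker functions are normalized by their asymptotic expansions at infinity, and the constant is then an explicit power of $\pi$ times the square root of a discriminant. The result holds for all $K_\infty$-types and needs no temperedness. It is unconditional for unitary groups, and for strongly generic representations of symplectic groups that are tempered at infinity.
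\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $G$ is a connected reductive group that is quasi-split over $\Q$, with Borel subgroup $B=TN$, and $\psi_N$ is a non-degenerate character of $N(\Q)\backslash N(\A)$. Let $\Pi$ be a cuspidal automorphic representation of $G(\A)$ on which the $\psi_N$-Whittaker coefficient is non-zero. We compare the two numbers
\[
\mathcal L^S(\Pi)=\left.\frac{L^S(s,\Pi,\Ad)}{\Delta_G^S(s)}\right|_{s=1},\qquad
\<f,f'\>=\int_{G(\Q)\backslash G(\A)^1}f(g)f'(g)\,dg\quad(f\in\Pi,\ f'\in\Pi^\vee).
\]
Here $S$ is a large finite set of places, $\Delta_G$ is the $L$-function of the dual Gross motive, and $dg$ has total mass one. Lapid and Mao \cite{LM15} conjectured that $\mathcal L^S(\Pi)$ exists, is non-zero, and relates $\<f,f'\>$ to the Whittaker coefficients of $f$ and $f'$ (cf.\,\S\,\ref{SS:LM}).

Let $\Q(\Pi_f)$ be the rationality field of the finite part of $\Pi$. Suppose that the conjecture holds for $\Pi$, that $\Pi$ is $C$-algebraic, and that $\Pi_\infty$ is essentially tempered. Chen \cite[Theorem 1.1]{Che25} deduced that
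\begin{equation}\label{E:Chen}
\frac{\mathcal L^S(\Pi)}{C_{N,\Pi_\infty}\cdot\<f,f'\>}\in\Q(\Pi_f)\cdot\Q^{\rm ab}
\end{equation}
for Whittaker-rational $f,f'$ that are extremal vectors in the minimal $K_\infty$-types. The constant $C_{N,\Pi_\infty}$ depends on a choice of archimedean Whittaker functions and is left undetermined. Chen posed two problems: to descend the field, for instance to $\Q(\Pi_f)$, and to compute the constant. In this paper we solve the first problem for all $G$. We solve the second for all $G$ up to a rational factor, which is the precision that \eqref{E:Chen} calls for.

The second problem requires a normalization of archimedean Whittaker functions, and we use an intrinsic one. Let $\rho^\vee$ be half the sum of the positive coroots and put $a(y)=\exp(\rho^\vee\log y)$. We attach to $\psi_N$ a maximal compact subgroup $K_\infty$, a $\Q$-form of ${\rm Lie}(G)_\C$, and an integer $b$. We show that every $K_\infty$-finite Whittaker function of $\Pi_\infty$ has an asymptotic expansion
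\begin{equation}\label{E:expansion}
W(a(y))\sim e^{-2\pi by}\sum_{j\in\frac12\Z,\ j\gg-\infty}c_j(W)\,(2\pi y)^{-j},\qquad y\to\infty .
\end{equation}
Roughly speaking, $W$ is rational if the coefficients $c_j$ of $W$ and of its derivatives are rational (cf.\,\S\,\ref{SS:rational}). For holomorphic modular forms of weight $k$, the function $(2\pi y)^{k/2}e^{-2\pi y}$ is rational. Together with a Galois action at the finite places, this defines the notion of a Whittaker-rational cusp form.

To state the result, put
\[
h_G=\sum_{\alpha>0}({\rm ht}(\alpha)-1),\qquad d_G=\dim N+\rk G-\rk K_\infty,
\]
where the roots and the rank of $G$ are absolute. The Galois group acts on the split form of $G$ by pinned automorphisms. Its determinant on ${\rm Lie}(N)$ is a character of order at most two, whose conductor we denote by $D_N$. Write
\begin{equation}\label{E:ak}
L(s,\Pi_\infty,\Ad)=\prod_{k=1}^{\dim G}\Gamma_\R(s+a_k),
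\end{equation}
using $\Gamma_\C(s)=\Gamma_\R(s)\Gamma_\R(s+1)$. If $\Pi$ is $C$-algebraic, the $a_k$ are integers, and we set
\[
m(\Pi_\infty)=-h_G+\tfrac12\left(d_G-\#\{k\mid a_k\mbox{ is even}\}\right).
\]
We have $m(\Pi_\infty)=-h_G$ if $\Pi_\infty$ is a (limit of) discrete series, or is essentially tempered and cohomological.

\begin{thm}[Theorem \ref{T:global}]\label{T:main}
Assume that $\Pi$ is $C$-algebraic. Then $\Pi$ and $\Pi^\vee$ are spanned by cusp forms that are Whittaker-rational over $\Q(\Pi_f)$. If the Lapid--Mao conjecture holds for $\Pi$, then for all such $f\in\Pi$ and $f'\in\Pi^\vee$ with $\<f,f'\>\ne0$ we have
\[
\frac{\mathcal L^S(\Pi)}{\sqrt{D_N}\cdot\pi^{m(\Pi_\infty)}\cdot\<f,f'\>}\in\Q(\Pi_f).
\]
\end{thm}

\begin{rmk}
The main step is local and unconditional: for rational Whittaker functions, Theorem \ref{T:arch} gives
\[
C_{N,\Pi_\infty}\in\sqrt{D_N}\cdot\pi^{m(\Pi_\infty)}\cdot\Q^\times .
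\]
We do not obtain a closed formula for the rational factor. Theorems \ref{T:arch} and \ref{T:global} also cover non-algebraic $\Pi_\infty$. From the Lapid--Mao conjecture we use only that $\mathcal L^S(\Pi)$ exists and is non-zero, and that the constant in their formula lies in $\Q(\Pi_f)$. The last condition is equivalent to the conclusion, and it cannot be dropped (Remark \ref{R:sharp}).
\end{rmk}

The Lapid--Mao conjecture is known for $\GL_n$ \cite{LM15}, for $\GSp_4$ \cite{FM24}, and for unitary groups \cite{BPC25,Mor24}. Lapid, Mao and Morimoto \cite{LMM26} recently proved it for symplectic and even orthogonal groups, when $\Pi_\infty$ is tempered and $\Pi$ is strongly generic, that is, orthogonal to all cusp forms with zero Whittaker function. Theorem \ref{T:main} is unconditional in these cases. We record two of them.

\begin{corollary}\label{C:main}
Let $\Pi_\infty$ be a (limit of) discrete series, and let $f,f'$ be as in Theorem \ref{T:main}.
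\begin{itemize}
\item[(1)] If $G=\Sp_{2n}$ and $\Pi$ is strongly generic, then
\[
L^S(1,\Pi,\Ad)\in\pi^{n(n+1)-n(n-1)(4n+1)/6}\cdot\<f,f'\>\cdot\Q(\Pi_f).
\]
\item[(2)] If $G=\U_n$ is attached to the imaginary quadratic field of discriminant $-D$, then
\[
L^S(1,\Pi,\Ad)\in\pi^{\binom{n+1}2-\binom n3}\cdot\sqrt D^{\lfloor(n+1)/2\rfloor}\cdot\<f,f'\>\cdot\Q(\Pi_f).
\]
\end{itemize}
\end{corollary}

The two problems have been studied for particular groups. The descent was known for cohomological representations of $\GL_n$ by Balasubramanyam and Raghuram \cite{BR17}, and for $\GSp_4$ and unitary similitude groups with discrete series at infinity by Chen \cite{Che22,Che25}. Exact archimedean constants were found for $\GSp_4$ by Chen and Ichino \cite{CI23} and for $\U(2,1)$ in \cite{Che25}, where references for $\GL_2$ and $\GL_3$ are also given. For a recent adjoint $L$-value formula for unitary groups, see Ricoul \cite{Ric26}.

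Our Galois action at the finite places modifies the one used for $\GL_n$ in \cite{RS08} and for ${\rm GU}_n$ in \cite{Che25}: translation by $T$ is replaced by conjugation by the adjoint torus. The archimedean argument has three steps. First, we regularize the local Whittaker integral for all matrix coefficients of moderate growth, so that $\Pi_\infty$ may be replaced by a principal series containing it. In the tempered case, regularization by partial integration is due to Beuzart-Plessis \cite{BP20}. Second, we reduce all $K_\infty$-types to the spherical one by Kostant's theory of Whittaker modules \cite{Kos78}. Third, we apply Laplace's method to the integral formula for spherical Whittaker functions of \cite{GKLO06,Rie12,Lam16,Chh15}. Laplace's method was applied to these integrals by Chhaibi \cite{Chh15} and Chow \cite{Cho25}. What matters here is that our choice of $K_\infty$ makes the critical point rational. Rational structures on Harish-Chandra modules were used to study archimedean periods by Januszewski \cite{Jan19}.

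\section{Algebraicity of adjoint $L$-values}

\subsection{Lapid--Mao conjecture}\label{SS:LM}

Let $\psi$ be the character of $\Q\backslash\A$ with $\psi_\infty(x)=e^{2\pi\ii x}$. Then $\psi_N=\psi\circ\eta$ for a homomorphism $\eta:N\to\mathbb G_a$ over $\Q$. We also write $\eta$ for its differential. Fix a non-zero invariant top form $\omega_N$ on $N$ over $\Q$ and put $dn_v=|\omega_N|_v$. These measures agree with those of \cite{Che25} up to rational factors.

Given a non-zero invariant pairing $(\cdot,\cdot)$ between $\Pi_v$ and $\Pi_v^\vee$, Lapid and Mao define a non-zero form
\begin{equation}\label{E:Iv}
I_v(\varphi\otimes\varphi')=\int_{N(\Q_v)}(\Pi_v(n)\varphi,\varphi')\,\psi_{N,v}(n)^{-1}\,dn_v .
\end{equation}
For finite $v$ this is a stable integral \cite[Proposition 2.3]{LM15}. The case $v=\infty$ is recalled in \S\,\ref{SS:reg}. By uniqueness of Whittaker functionals, there is a unique invariant pairing $[\cdot,\cdot]_v$ between the Whittaker models $\W(\Pi_v,\psi_{N,v})$ and $\W(\Pi_v^\vee,\psi_{N,v}^{-1})$ for which
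\[
I_v(W\otimes W')=W(1)W'(1).
\]
In this notation Chen's constant is $C_{N,\Pi_\infty}=[W_{\infty,+},W_{\infty,-}]_\infty^{-1}$, where $W_{\infty,\pm}$ are his chosen Whittaker functions.

We take $S\ni\infty$ so large that all data are unramified at $p\notin S$, and the hyperspecial subgroup $K_p$ is stable under $\Ad(\rho^\vee(\Z_p^\times))$. Let $W_p^\circ$ and $W_p^{\circ\prime}$ be the spherical Whittaker functions with value $1$ at the identity. On the Whittaker models of $\Pi_f$ and $\Pi_f^\vee$, put
\[
[\cdot,\cdot]_\fin=\prod_{p\in S}[\cdot,\cdot]_p\cdot\prod_{p\notin S}\frac{[\cdot,\cdot]_p}{[W_p^\circ,W_p^{\circ\prime}]_p}.
\]
Suppose that $\mathcal L^S(\Pi)$ exists and is non-zero. Invariant pairings are unique up to scalars, so there is $c_\Pi\in\C^\times$ such that
\begin{equation}\label{E:LM}
\<f,f'\>=c_\Pi\cdot\mathcal L^S(\Pi)\cdot[W_\infty,W_\infty']_\infty\cdot[W_\fin,W_\fin']_\fin
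\end{equation}
whenever $f$ and $f'$ have Whittaker functions $W_\infty W_\fin$ and $W_\infty'W_\fin'$. This is the constant of \cite[(1.2)]{LM15}. The Lapid--Mao conjecture for $\Pi$ asserts that $c_\Pi$ is the order of the component group of its Arthur parameter. In particular it implies that $c_\Pi\in\Q^\times$.

\subsection{Rational Whittaker functions}\label{SS:rational}

We begin with the archimedean place. Put $\g={\rm Lie}(G)_\C$. Let $\Delta$ be the set of simple roots of $T_\C$, and let $\mu\mapsto\bar\mu$ be the action of complex conjugation on $X^*(T)$. Normalize the invariant form on $[\g,\g]$ so that the long roots of each simple factor have $(\alpha,\alpha)=2$. Define positive integers $\kappa_\alpha$, $r_\alpha$ and an integer $b$ by
\[
\kappa_\alpha=\frac2{(\alpha,\alpha)},\qquad 2\rho^\vee=\sum_{\alpha\in\Delta}r_\alpha\alpha^\vee,\qquad b=\sum_{\alpha\in\Delta}r_\alpha\kappa_\alpha .
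\]
For $\alpha\in\Delta$, define $X_\alpha\in\g_\alpha$ and $Y_\alpha\in\g_{-\alpha}$ by $\eta(X_\alpha)=1$ and $[X_\alpha,Y_\alpha]=\alpha^\vee$. Let $\theta$ be the automorphism of $G_\C$ that preserves $T_\C$, acts on $X^*(T)$ by $\mu\mapsto-\bar\mu$, and satisfies
\begin{equation}\label{E:theta}
\theta(Y_\alpha)=-r_\alpha\kappa_\alpha^2\,X_{\bar\alpha},\qquad\alpha\in\Delta .
\end{equation}
It is a Cartan involution of $G(\R)$, and we take $K_\infty=G(\R)^\theta$. All cusp forms and archimedean Whittaker functions below are $K_\infty$-finite.

Let $G_\spl$ be the split $\Q$-form of $G_\C$ in which $T$ is split and the vectors $\ii X_\alpha$, $\ii Y_\alpha$ are rational, and let $\g_\spl$ be its Lie algebra. This is in general not the given $\Q$-structure on $G$. Both $\theta$ and $\ii\eta$ are defined over $\Q$ on $G_\spl$. Replacing $\eta$ by $-\eta$ changes neither $\theta$ nor $G_\spl$.

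Let $\mathcal U$ be the $\Q$-algebra of operators generated by the right action of $\g_\spl$ and of the $2$-torsion subgroup of the maximal $\R$-split torus of $T$. This finite subgroup meets every connected component of $K_\infty$. Let $V$ be an irreducible $\psi_{N,\infty}$-generic Casselman--Wallach representation of $G(\R)$. For a subfield $E\subset\C$, put
\[
\W(V,\psi_{N,\infty})_E=\{W\in\W(V,\psi_{N,\infty})\mid c_j(uW)\in E\mbox{ for all $j$ and all $u\in\mathcal U$}\},
\]
with $c_j$ as in \eqref{E:expansion}. Let $\lambda\in X^*(T)\otimes\C$ represent the infinitesimal character of $V$, and let $\Q(\lambda)$ be the field generated by its coordinates. With $a_k$ as in \eqref{E:ak} for $V$, put
\[
\Omega(V)=\pi^{-h_G+d_G/2}\prod_k\Gamma^*\!\left(\frac{1+a_k}2\right)^{-1},
\]
where $\Gamma^*(z)$ is the leading Laurent coefficient of $\Gamma$ at $z$. If $V$ is $C$-algebraic, then $\Q(\lambda)=\Q$ and $\Omega(V)\in\pi^{m(V)}\Q^\times$. The following theorem is proved in \S\,\ref{S:arch}.

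\begin{thm}\label{T:arch}
Let $V$ be as above and let $E\supset\Q(\lambda)$.
\begin{itemize}
\item[(1)] Every $W\in\W(V,\psi_{N,\infty})$ has an expansion \eqref{E:expansion}.
\item[(2)] $\W(V,\psi_{N,\infty})_E$ is an $E$-form of the vector space $\W(V,\psi_{N,\infty})$.
\item[(3)] For $W\in\W(V,\psi_{N,\infty})_E$ and $W'\in\W(V^\vee,\psi_{N,\infty}^{-1})_E$, we have
$\sqrt{D_N}\cdot\Omega(V)\cdot[W,W']_\infty\in E$.
\end{itemize}
\end{thm}

\begin{rmk}\label{R:minimal}
By Lemma \ref{L:K} below, $\g_\spl^\theta$ has a split Borel subalgebra over $\Q$. The highest (or lowest) weight vectors of a given weight are cut out by rational equations, so they are spanned by $E$-rational ones. In particular, when $V$ is $C$-algebraic, the functions $W_{\infty,\pm}$ can be chosen rational over $\Q$. If such a weight space is a line, it is enough to scale one non-zero coefficient $c_j(uW)$ to be $1$.
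\end{rmk}

We turn to the finite places. For $\sigma\in\Aut(\C)$, define $u_\sigma\in\widehat\Z^\times$ by $\sigma(\psi(x))=\psi(u_\sigma x)$ for $x\in\A_f$. Since $\rho^\vee$ is a cocharacter of the adjoint group defined over $\Q$, we have an automorphism $\vartheta_\sigma=\Ad(\rho^\vee(u_\sigma))^{-1}$ of $G(\A_f)$. It satisfies $\sigma(\psi_N(\vartheta_\sigma n))=\psi_N(n)$. Hence
\[
{}^\sigma W(g)=\sigma(W(\vartheta_\sigma g))
\]
defines a semilinear action of $\Aut(\C)$ on the space of all $\psi_{N,f}^{\pm1}$-Whittaker functions on $G(\A_f)$. If $\sigma$ fixes $\Q^{\rm ab}$, this is the action of \cite[\S\,2.2]{Che25}. The following is proved in \S\,\ref{S:finite}.

\begin{prop}\label{P:finite}
Let $E\supset\Q(\Pi_f)$. Then $\Aut(\C/E)$ preserves $\W(\Pi_f,\psi_{N,f})$, and the space of invariants $\W(\Pi_f,\psi_{N,f})_E$ is an $E$-form of this vector space. The same holds for $\Pi_f^\vee$, and $[\cdot,\cdot]_\fin$ is $E$-valued on the invariants.
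\end{prop}

These $E$-forms need not be stable under $G(\A_f)$. Thus we do not need a model of $\Pi_f$ over $\Q(\Pi_f)$.

\subsection{Algebraicity over the rationality field}

We call $f\in\Pi$ \emph{Whittaker-rational over $E$} if its Whittaker function lies in $\W(\Pi_\infty,\psi_{N,\infty})_E\otimes_E\W(\Pi_f,\psi_{N,f})_E$. The definition for $\Pi^\vee$ is the same, with $\psi_N^{-1}$.

\begin{thm}\label{T:global}
Let $\Pi$ be any globally $\psi_N$-generic cuspidal representation, let $\lambda$ be the infinitesimal character of $\Pi_\infty$, and let $E\supset\Q(\Pi_f)\cdot\Q(\lambda)$. The cusp forms that are Whittaker-rational over $E$ give $E$-forms of the vector spaces $\Pi$ and $\Pi^\vee$. If $\mathcal L^S(\Pi)$ exists and is non-zero, then for such forms with $\<f,f'\>\ne0$ we have
\[
\frac{\mathcal L^S(\Pi)}{\sqrt{D_N}\cdot\Omega(\Pi_\infty)\cdot\<f,f'\>}\in c_\Pi^{-1}E^\times .
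\]
In particular, this ratio lies in $E$ if and only if $c_\Pi\in E$.
\end{thm}

\begin{proof}
The first assertion follows from Theorem \ref{T:arch}-(2) and Proposition \ref{P:finite}. For the second, write $f$ and $f'$ as sums of rational pure tensors and apply \eqref{E:LM}, Theorem \ref{T:arch}-(3) and Proposition \ref{P:finite}.
\end{proof}

Theorem \ref{T:main} is the case $\Q(\lambda)=\Q$, $E=\Q(\Pi_f)$.

\begin{proof}[Proof of Corollary \ref{C:main}]
Suppose that $\Pi_\infty$ is a (limit of) discrete series, or is essentially tempered and cohomological. Then $L(s,\Pi_\infty,\Ad)$ is the product of $\Gamma_\R(s)^{\rk G-\rk K_\infty}\Gamma_\R(s+1)^{\rk K_\infty}$ and $\dim N$ factors $\Gamma_\C(s+k)$ with $k\in\Z$. So exactly $d_G$ of the $a_k$ are even, and $m(\Pi_\infty)=-h_G$.

For $\Sp_{2n}$ we have $h_G=n(n-1)(4n+1)/6$, $D_N=1$, and $\Delta_G^S(1)=\prod_{j=1}^n\zeta^S(2j)\in\pi^{n(n+1)}\Q^\times$. For $\U_n$ we have $h_G=\binom n3$ and $\Delta_G^S(1)\in\pi^{\binom{n+1}2}\sqrt D^{\lfloor(n+1)/2\rfloor}\Q^\times$. The eigenvalue $-1$ of the pinned involution on ${\rm Lie}(N)$ has multiplicity $\binom n2-\lfloor n/2\rfloor^2$. This is even, so again $D_N=1$. In both cases $\Pi$ is $C$-algebraic, and $c_\Pi$ is a power of $2$ by \cite[Theorem 1.1]{LMM26} and \cite{BPC25,Mor24}.
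\end{proof}

\begin{rmk}\label{R:sharp}
Some hypothesis on $c_\Pi$ is necessary, because $c_\Pi$ depends on the automorphic realization, as noted in \cite{LM15}. For $\SL_n$ with $n\ge3$ over a suitable number field, Blasius \cite{Bla94} found orthogonal cuspidal representations $\Pi,\Pi'$ with an equivariant isometry $\iota:\Pi\to\Pi'$. Choose $\psi_N$ so that $\Pi$ is globally generic. The Whittaker function of $\iota f$ is a constant $t$ times that of $f$. For $\Pi_z=\{f+z\iota f\mid f\in\Pi\}$, with its dual realized by complex conjugation, we get $c_{\Pi_z}=c_\Pi(1+|z|^2)|1+zt|^{-2}$. This takes uncountably many values, whereas $\Q(\Pi_f)\cdot\Q(\lambda)$ is countable.
\end{rmk}

\section{Non-archimedean computations}\label{S:finite}

In this section we prove Proposition \ref{P:finite}. The map $W\mapsto{}^\sigma W$ is a product of local maps. It carries $\W(\Pi_p,\psi_{N,p})$ onto the Whittaker model of $\Pi_p^{[\sigma]}={}^\sigma\Pi_p\circ\vartheta_\sigma$, and likewise for the contragredients.

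\begin{lemma}\label{L:equiv}
For all $\sigma\in\Aut(\C)$ we have $\sigma([W,W']_p)=[{}^\sigma W,{}^\sigma W']_p$.
\end{lemma}

\begin{proof}
We argue as in \cite[Lemma 2.3]{Che25}. The formula $({}^\sigma W,{}^\sigma W')=\sigma([W,W']_p)$ defines an invariant pairing. A stable integral is a finite sum with rational weights, and $\vartheta_\sigma$ preserves $dn_p$ because $u_\sigma$ is a unit. So the integral \eqref{E:Iv} for this pairing equals
\[
\sigma\left(\int^{\rm st}_{N(\Q_p)}[\Pi_p(\vartheta_\sigma n)W,W']_p\,\psi_{N,p}(\vartheta_\sigma n)^{-1}dn_p\right)=\sigma(W(1)W'(1))={}^\sigma W(1)\,{}^\sigma W'(1).\qedhere
\]
\end{proof}

\begin{lemma}\label{L:twist}
If ${}^\sigma\Pi_p\cong\Pi_p$, then $\Pi_p^{[\sigma]}\cong\Pi_p$.
\end{lemma}

\begin{proof}
Let $\widetilde G=G\rtimes\mathbb G_m$, where $\mathbb G_m$ acts through $\rho^\vee$. This is a connected quasi-split reductive group with maximal unipotent subgroup $N$. The elements $((2\rho^\vee)(a)^{-1},a^2)$ with $a\in\Q_p^\times$ are central, and together with $G(\Q_p)$ they generate an open normal subgroup of finite index in $\widetilde G(\Q_p)$. By Clifford theory, there is an irreducible representation of $\widetilde G(\Q_p)$ whose restriction to $G(\Q_p)$ is semisimple and contains every conjugate of $\Pi_p$. By uniqueness of Whittaker functionals for $\widetilde G$, at most one summand is $\psi_{N,p}$-generic. Both $\Pi_p$ and $\Pi_p^{[\sigma]}\cong\Pi_p\circ\vartheta_\sigma$ are generic summands, so they are isomorphic.
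\end{proof}

\begin{proof}[Proof of Proposition \ref{P:finite}]
An automorphism $\sigma$ fixes the class of $\Pi_f$ exactly when it fixes the traces of all rational Hecke operators. These traces therefore generate $\Q(\Pi_f)$, and ${}^\sigma\Pi_f\cong\Pi_f$ for $\sigma\in\Aut(\C/E)$. By Lemma \ref{L:twist}, $\Aut(\C/E)$ preserves $\W=\W(\Pi_f,\psi_{N,f})$.

The compact open subgroups $U\subset G(\A_f)$ that are stable under the compact group $\Ad(\rho^\vee(\widehat\Z^\times))$ form a basis of neighbourhoods of $1$. For such $U$, the finite-dimensional space $\W^U$ is stable under $\Aut(\C/E)$. Choose a basis $W_i$ of $\W^U$ and points $g_j$ with $W_i(g_j)=\delta_{ij}$. Choose $q\ge1$ such that $\Ad(\rho^\vee(u))g_j\in g_jU$ for all $j$ whenever $u\equiv1\pmod q$, and put $E'=E(e^{2\pi\ii/q})$. For $\sigma\in\Aut(\C/E')$ we get ${}^\sigma W_i(g_j)=\delta_{ij}$, so ${}^\sigma W_i=W_i$. Thus the $\Aut(\C/E')$-invariants in $\W^U$ are $\bigoplus_iE'W_i$. Galois descent for the finite extension $E'/E$ gives the required $E$-form.

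The same argument applies to $\Pi_f^\vee$. The last assertion follows from Lemma \ref{L:equiv}, since $W_p^\circ$ and $W_p^{\circ\prime}$ are invariant for $p\notin S$.
\end{proof}

\section{Archimedean computations}\label{S:arch}

In this section we prove Theorem \ref{T:arch}. The vectors $X_\alpha$ are defined over $\overline\Q$ for the given structure on $G$, and the Galois group permutes them. It acts on the top exterior power of the $\Q$-Lie algebra they generate by the character of conductor $D_N$. Hence $|\omega_N|_\infty\in\sqrt{D_N}\,\Q^\times|\omega_\spl|$, where $\omega_\spl$ is a non-zero invariant top form on $N_\spl$ over $\Q$. The pairing $[\cdot,\cdot]_\infty$ is inversely proportional to the measure. So from now on we use $dn=|\omega_\spl|$ and omit $\sqrt{D_N}$.

\subsection{Basic setting}

We write $G,B,T,N$ for the groups of real points, and put $K=K_\infty$. Let $\bar B=T\bar N$ be the opposite Borel subgroup. We have $T=MA$ with $M=T\cap K$ and $A=\exp\fa$. The complexifications of $K$ and $M$ have the $\Q$-forms $K_\spl=G_\spl^\theta$ and $M_\spl=T_\spl^\theta$, and the decomposition $\g=\fn_\C\oplus\fa_\C\oplus\fk_\C$ is rational. We extend $\nu\in\fa_\C^*$ by zero on ${\rm Lie}(M)$. For $\mu\in X^*(T)$, the restriction of $\mu$ to $\fa$ is then $\mu_\fa=(\mu+\bar\mu)/2$. Let $\rho$ be half the sum of the positive roots.

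For a character $\chi$ of $T$, let $I(\chi)$ be the normalized smooth principal series. If $\chi|_M=1$ and $\chi|_A=e^\nu$, we write $I(\nu)$, and $\varphi_\nu^\circ$ denotes the section equal to $1$ on $K$. Put
\[
\mathsf e=\sum_{\alpha\in\Delta}r_\alpha\kappa_\alpha\,\ii X_\alpha,\qquad\mathsf f=-\sum_{\alpha\in\Delta}\kappa_\alpha^{-1}\ii Y_\alpha=\theta(\mathsf e).
\]
Then $(\mathsf e,2\rho^\vee,\mathsf f)$ is a principal $\mathfrak{sl}_2$-triple in $\g_\spl$. The element $w=\exp(\frac{\pi\ii}2(\mathsf e+\mathsf f))$ lies in $K$ and represents the longest Weyl element. It is the image of $\left(\begin{smallmatrix}0&\ii\\ \ii&0\end{smallmatrix}\right)$. So $w\in G_\spl(\Q(\ii))$, and its Galois conjugate is $zw$, where $z=(2\rho^\vee)(-1)\in M$ is central. We pair $I(\chi)$ with $I(\chi^{-1})$ by
\begin{equation}\label{E:pairing}
(\varphi,\varphi')=\int_N\varphi(wn)\varphi'(wn)\,dn=v_0\int_K\varphi(k)\varphi'(k)\,dk,
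\end{equation}
where $dk$ has mass one and $v_0=\int_N\varphi_\rho^\circ(wn)\,dn$.

\begin{lemma}\label{L:K}
The identity component of $K_\spl$ is split, and $v_0\in\pi^{(\dim N+\rk K-\dim M)/2}\,\Q^\times$.
\end{lemma}

\begin{proof}
The element $\mathsf e+\mathsf f\in\g_\spl^\theta$ is conjugate to $2\rho^\vee$ under the principal $\SL_2(\Q)$. Its centralizer in $G_\spl$ is thus a split torus, and it contains a maximal torus of $K_\spl$. This proves the first assertion.

The number $v_0$ is the volume of $M\backslash K$ for the invariant density that corresponds to $|\omega_\spl|$ under the rational isomorphisms $\fk_\C/{\rm Lie}(M)_\C\cong\g/{\rm Lie}(\bar B)_\C\cong\fn_\C$. For a split connected reductive group $L$ over $\Q$, a maximal compact subgroup of $L(\C)$ has volume in $\pi^{(\dim L+\rk L)/2}\Q^\times$ for the absolute value of a rational invariant top form \cite{Mac80}. We apply this to the identity components of $K_\spl$ and $M_\spl$, and use $\dim K=\dim M+\dim N$.
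\end{proof}

For $x>0$, consider the Jacquet integrals
\[
J^{\pm x}(\varphi)=\int_N\varphi(wn)e^{\mp\ii x\eta(n)}\,dn,\qquad\varphi\in I(\chi).
\]
We use the following known results.
\begin{itemize}
\item[(J)] $J^{\pm x}$ continues holomorphically to all $\chi$. It is non-zero and spans the space of continuous $e^{\pm\ii x\eta}$-Whittaker functionals on $I(\chi)$ \cite[Theorem 15.4.1]{Wal92}.
\item[(E)] The functor of continuous Whittaker functionals is exact on Casselman--Wallach representations (Kostant; see \cite[\S\,8]{CHM00}).
\item[(K)] Let $\phi$ be a non-degenerate character of $\fn_\C$. A $\g$-module on which $X-\phi(X)$ is locally nilpotent for all $X\in\fn_\C$ is generated by the vectors on which $\fn_\C$ acts by $\phi$ (Kostant \cite[\S\,4]{Kos78}; in this generality Skryabin \cite{Skr02}).
\end{itemize}

\subsection{Regularized integrals}\label{SS:reg}

Fix a closed embedding of $G$ in a special linear group over $\R$, and let $Q(g)$ be the sum of the squares of the entries of $g$. The function $Q\ge1$ is proper, and all its left and right invariant derivatives are $O(Q)$. Let $\mathcal C_r$ be the space of smooth functions on $G$ all of whose two-sided derivatives are $O(Q^r)$. Fix $\zeta\in C_c^\infty(\R)$ equal to $1$ near $0$.

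\begin{lemma}\label{L:reg}
For $F\in\mathcal C_r$, the limit
\[
\Lambda(F)=\lim_{\varepsilon\to0^+}\int_N\zeta(\varepsilon Q(n))F(n)\psi_{N,\infty}(n)^{-1}dn
\]
exists. The functional $\Lambda$ is continuous on $\mathcal C_r$, and is $\psi_{N,\infty}$-equivariant under $N$ on both sides.
\end{lemma}

\begin{proof}
Regard $\delta=\psi_{N,\infty}^{-1}dn$ as a distribution on $G$. The module $U(\g)*(\C[N]\delta)$, under left convolution, satisfies the hypothesis of (K), because $\fn$ acts locally nilpotently on $\C[N]$ and, by the adjoint action, on $U(\g)$. A Whittaker vector in this module is a distribution supported on $N$ with the same left equivariance as $\delta$. On the open cell $N\times\bar B$ it is the product of $\delta$ and a distribution supported at $1\in\bar B$. So it equals $\delta*u'$ with $u'\in U(\g)$. By (K), we conclude that
\[
\C[N]\delta\subset U(\g)*\delta*U(\g).
\]
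Apply this to $Q^k\delta$. We obtain a two-sided derivative $D_k\in U(\g)\otimes U(\g)$ such that
\begin{equation}\label{E:parts}
\int_NF\,\psi_{N,\infty}^{-1}\,dn=\int_ND_k(Q^{-k}F)\,\psi_{N,\infty}^{-1}\,dn,\qquad F\in C_c^\infty(G).
\end{equation}
Take $k$ so large that $Q^{r-k}$ is integrable on $N$. The right side is then defined and continuous on $\mathcal C_r$. For $F\in\mathcal C_r$, the functions $\zeta(\varepsilon Q)F$ are bounded in $\mathcal C_r$ and are eventually equal to $F$ on each compact set. By dominated convergence, $\Lambda(F)$ exists and equals the right side of \eqref{E:parts}. The same argument applies to the translates of these functions by elements of $N$, so the equivariance passes to the limit.
\end{proof}

The matrix coefficient $F_{\varphi,\varphi'}(g)=(g\varphi,\varphi')$ of a Casselman--Wallach representation lies in some $\mathcal C_r$, and depends continuously on $(\varphi,\varphi')$.

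\begin{prop}\label{P:reg}
\begin{itemize}
\item[(1)] For every $\chi$, $\varphi\in I(\chi)$ and $\varphi'\in I(\chi^{-1})$, we have $\Lambda(F_{\varphi,\varphi'})=J^{2\pi}(\varphi)J^{-2\pi}(\varphi')$.
\item[(2)] For an irreducible generic $V$, the Lapid--Mao form is $I_\infty(\varphi\otimes\varphi')=\Lambda(F_{\varphi,\varphi'})$.
\end{itemize}
\end{prop}

\begin{proof}
By Lemma \ref{L:reg} and (J), the left side in (1) is a constant multiple of the right side. Take $\varphi,\varphi'$ supported in the open cell $BwN$. Then $\varphi(w\,\cdot)$ and $\varphi'(w\,\cdot)$ are compactly supported on $N$, and \eqref{E:pairing} with Fubini's theorem shows that the constant is $1$.

In \cite[\S\,2.5]{LM15}, $V$ is realized in a representation induced from an essentially square-integrable representation $\tau$ of a Levi subgroup. The form $I_\infty$ is defined by the formula of \cite[Proposition 2.8]{LM15}: one applies the Jacquet integrals for $\tau$ and $\tau^\vee$, followed by the absolutely convergent integral \eqref{E:Iv} for $\tau$. The induced representation embeds in a principal series. By (E) and (J), it has at most one Whittaker functional up to scalars, and so has its dual. It is therefore enough to compare the two forms on sections supported in the open cell, on which $I_\infty$ is not identically zero. There all integrals converge absolutely, and the forms agree by Fubini's theorem, exactly as in the proof of \cite[Proposition 2.8]{LM15}.
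\end{proof}

\subsection{Spherical Whittaker functions}

Let $\Sigma$ be the set of positive indivisible roots of $\fa$, and let $\ell=|\Sigma|$. For $\beta\in\Sigma$ and $\nu\in\fa_\C^*$, put $\nu_\beta=\frac12\<\nu,\beta^\vee\>$ and $s=s_\beta(\nu)=\<\nu,\alpha^\vee\>$, where $\alpha$ is a root of $T_\C$ restricting to $\beta$. We define $c_\beta(\nu)$, a list $A_\beta(\nu)$ and an integer $\epsilon_\beta$ according to the rank one group attached to $\beta$:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c}
&\nu_\beta&c_\beta(\nu)&A_\beta(\nu)&\epsilon_\beta\\\hline
\SL_2(\R)&s/2&\sqrt\pi\,\Gamma(\frac s2)/\Gamma(\frac{s+1}2)&s&0\\
\SL_2(\C)&s&2\pi/s&s,\ s+1&1\\
{\rm SU}(2,1)&2s&2\pi^{3/2}\,\Gamma(s+\frac12)/(s\,\Gamma(s+1))&s,\ s+1,\ 2s+1&3
\end{array}
\]
The three values of $c_\beta$ are the integrals of $(1+t^2)^{-(1+s)/2}$, $(1+|z|^2)^{-1-s}$ and $((1+\frac12|z|^2)^2+t^2)^{-1-s}$, with the measures $dt$ on $\R$ and $|dz\wedge d\bar z|$ on $\C$. Put
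\[
\Gamma_N(\nu)=\prod_{\beta\in\Sigma}\ \prod_{a\in A_\beta(\nu)}\Gamma\left(\frac{1+a}2\right).
\]

\begin{prop}\label{P:spherical}
There are a constant $c$ with $c^2\in\Q^\times$, and a homomorphism $\xi:\fa_\C^*\to\C^\times$ with $\xi(2\mu_\fa)\in\Q^\times$ for all $\mu\in X^*(T)$, with the following property. For $\nu\in\fa_\C^*$ and $u\in U(\g_\spl)$, we have
\[
J^{\pm x}(u\varphi_\nu^\circ)\sim\frac{c\,\xi(\nu)\,\pi^{\dim N}}{\Gamma_N(\nu)}\cdot x^{\<\nu,\rho^\vee\>-\ell/2}e^{-bx}\,S_u^\pm(x),\qquad x\to\infty,
\]
where $S_u^\pm\in\Q(\nu)((x^{-1}))$ and $S_1^\pm=1+O(x^{-1})$.
\end{prop}

\begin{proof}
The sign plays no role below, so we take $+$. Put $\nu^*=-w\nu$. For $H\in\fa$, a change of variables gives
\begin{equation}\label{E:calJ}
J^x(e^H\varphi_\nu^\circ)=e^{(\rho-\nu^*)(H)}\mathcal J_\nu(H+\rho^\vee\log x),\qquad
\mathcal J_\nu(H)=\int_N\varphi_\nu^\circ(wn)e^{-\ii\eta(e^Hne^{-H})}dn .
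\end{equation}
The function $\mathcal J_\nu$ is constant along the centre. We regard it as a function on $\fa'=\fa\cap[\g,\g]$, and identify $\fa'$ with its dual.

\smallskip
\emph{Step 1: the differential equation.} Let $\gamma_i$ be the distinct elements among the $2\alpha_\fa$ with $\alpha\in\Delta$. They are the simple roots of the reduced root system $\pm2\Sigma$. Put
\[
b_i=\sum_{\alpha\in\Delta,\ 2\alpha_\fa=\gamma_i}r_\alpha\kappa_\alpha,\qquad k_i=\frac2{(\gamma_i,\gamma_i)}\in\Q .
\]
Then $\sum b_i=b$ and $\sum b_i\gamma_i=4\rho^\vee$. The Casimir element of $[\g,\g]$ is the sum of its quadratic Cartan part, of $-2\rho$, and of $\sum_{\alpha>0}2\kappa_\alpha^{-1}X_\alpha Y_\alpha$, for root vectors with $[X_\alpha,Y_\alpha]=\alpha^\vee$. Apply it to $\varphi_\nu^\circ$ inside $J^1(e^H\,\cdot\,)$. Non-simple roots contribute zero. For $\alpha\in\Delta$, \eqref{E:theta} gives $Y_\alpha\varphi_\nu^\circ=r_\alpha\kappa_\alpha^2X_{\bar\alpha}\varphi_\nu^\circ$, so $\alpha$ contributes the factor $-2r_\alpha\kappa_\alpha e^{2\alpha(H)}$. The Casimir eigenvalue is $(\nu,\nu)-(\rho,\rho)$. Hence $\mathcal J_\nu$ solves
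\begin{equation}\label{E:Toda}
(\nabla^2-2\partial_{\nu^*})\mathcal J=\mathcal V\mathcal J,\qquad\mathcal V(H)=2\sum_ib_ie^{\gamma_i(H)} .
\end{equation}

\emph{Step 2: the phase function.} Let $L$ be the split simply connected group over $\Q$ with simple roots $\gamma_i$. Let $e_i,f_i$ be its Chevalley generators, $B^\pm\supset U^\pm$ its standard Borel subgroups and their unipotent radicals, and $\bar w$ the standard lift of the longest Weyl element. Extend the form on $\fa'$ to an invariant form on ${\rm Lie}(L)$, so that $(e_i,f_i)=k_i$. For a reduced word $(i_1,\dots,i_\ell)$ of the longest element, write
\[
u(t)=\exp(t_1e_{i_1})\cdots\exp(t_\ell e_{i_\ell}),\qquad u(t)\bar w\in u'(t)h(t)U^+,
\]
with $u'(t)\in U^-$ and $h(t)$ in the torus. Let $\chi_i(t)$ be the coefficient of $f_i$ in $\log u'(t)$. We use the following facts from total positivity (\cite[Proposition 5.9]{Lus94}, \cite[Proposition 4.5 and Theorem 5.8]{BZ01}; see also \cite[\S\S\,2--3]{Lam16}).
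\begin{itemize}
\item The map $t\mapsto u(t)$ is an open embedding $\mathbb G_m^\ell\to U^+$ over $\Q$. The image of $\R_{>0}^\ell$ contains $\exp(\sum p_ie_i)$ whenever all $p_i>0$.
\item We have $h(t)^\nu=\prod_jt_j^{\nu_{\beta_j}}$ for an enumeration $\beta_1,\dots,\beta_\ell$ of $\Sigma$.
\item Each $\chi_i$ is a generalized minor divided by a monomial. It is a Laurent polynomial with non-negative integer coefficients, homogeneous of degree $-1$.
\end{itemize}
Define
\[
\Phi_H(t)=\sum_jt_j+\sum_ib_ik_i\,e^{\gamma_i(H)}\chi_i(t).
\]
We claim that $\Phi_0$ has a critical point $t^\circ\in\Q_{>0}^\ell$ with $\Phi_0(t^\circ)=b$.

Put $e'=\frac12\sum b_ie_i$ and $f'=\frac12\sum k_i^{-1}f_i$. Then $[e',f']=\frac14\sum b_i\gamma_i=\rho^\vee$ and $\gamma_i(\rho^\vee)=2$, so $(e',\rho^\vee,f')$ is an $\mathfrak{sl}_2$-triple. We have
\[
\Phi_0=2(f',\log u)+2(e',\log u'),
\]
which we view as a function of the point $uB^-u^{-1}=u'B^+u'^{-1}$ of the flag variety. A cotangent vector there is an element of ${\rm Lie}(L)$ orthogonal to the Lie algebra of this Borel subgroup. By equivariance under $U^+$ and $U^-$, the differentials of the two terms are $2\Ad(u)f'$ and $2\Ad(u')e'$. Now
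\[
\Ad(\exp e')f'=f'+\rho^\vee-e'=-\Ad(\exp f')e' .
\]
A regular nilpotent element lies in only one Borel subalgebra, so $u=\exp e'$ corresponds to $u'=\exp f'$. At this point the two differentials cancel, and the value of $\Phi_0$ is $4(e',f')=b$. Its coordinates $t^\circ$ are positive and rational by the first fact above. This proves the claim.

In the variables $\log t_j$, the function $\Phi_H$ is a positive combination of exponentials whose exponents span $\R^\ell$. So it is strictly convex, with positive definite Hessian. Since $\Phi_0$ has a critical point, $0$ lies in the interior of the convex hull of the exponents. Hence $\Phi_H$ grows exponentially in $|\log t|$, locally uniformly in $H$. It follows that
\[
F_\nu(H)=\int_{\R_{>0}^\ell}h(t)^{\nu^*}e^{-\Phi_H(t)}\,\frac{dt_1}{t_1}\cdots\frac{dt_\ell}{t_\ell}
\]
is smooth in $H$ and entire in $\nu$.

\smallskip
\emph{Step 3: comparison of $\mathcal J_\nu$ and $F_\nu$.} The function $F_\nu$ also solves \eqref{E:Toda} (\cite[Theorem 5.1]{Lam16}, following \cite{GKLO06,Rie12}). We recall the argument to fix the normalization. Let $\rho_L$ be the Weyl vector of $L$, and define right $U^+$-invariant functions by
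\[
\Psi_-(u'h)=h^{\nu^*-\rho_L}e^{-2(e',\log u')},\qquad\Psi_+(u\bar wh)=h^{-\nu^*-\rho_L}e^{-2(f',\log u)} .
\]
For the left regular action, $f_i\Psi_-=b_ik_i\Psi_-$ and $e_i\Psi_+=\Psi_+$. The Haar measure on $U^+$ is $du=h(t)^{\rho_L}\prod dt_j/t_j$, so
\[
\int_{u(\R_{>0}^\ell)}\Psi_-(e^{-H}u\bar w)\Psi_+(u\bar w)\,du=e^{(\rho_L-\nu^*)(H)}F_\nu(H).
\]
This pairing is ${\rm Lie}(L)$-invariant: the vector fields have Laurent polynomial coefficients in $t$, so the decay of $e^{-\Phi_H}$ excludes boundary terms. Applying the Casimir element of $L$ as in Step 1 gives \eqref{E:Toda}, with potential $\sum(\gamma_i,\gamma_i)b_ik_ie^{\gamma_i}=\mathcal V$.

Now let $\nu$ be real and strictly dominant. Then $\mathcal J_\nu$ and $F_\nu$ are bounded. As all $\gamma_i(H)\to-\infty$, they tend by dominated convergence to $\mathbf c(\nu)=\int_N\varphi_\nu^\circ(wn)\,dn$ and to $\prod_\beta\Gamma(\nu_\beta)$ respectively. A bounded solution $\mathcal J$ of \eqref{E:Toda} with limit zero vanishes, by the following argument of Baudoin and O'Connell \cite{BO11}. Let $Z_t$ be the diffusion with generator $\nabla^2-2\partial_{\nu^*}$ started at $H$. Then $\mathcal J(Z_t)\exp(-\int_0^t\mathcal V(Z_s)ds)$ is a bounded martingale. It tends to zero almost surely, because $\gamma_i(Z_t)\to-\infty$ for all $i$. So $\mathcal J(H)=0$. We conclude that $\mathcal J_\nu=\mathbf c(\nu)\prod_\beta\Gamma(\nu_\beta)^{-1}F_\nu$.

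For the Cartan involution with $Y_\alpha\mapsto-X_{\bar\alpha}$, the Gindikin--Karpelevich formula gives $\mathbf c(\nu)=\prod_\beta c_\beta(\nu)$, up to a rational constant coming from the choice of $\omega_\spl$. Our $\theta$ is the conjugate of this involution by an element $a_0\in A$ with $a_0^{2\alpha}=r_\alpha\kappa_\alpha^2$. The conjugation multiplies $\mathbf c(\nu)$ by $a_0^{2\rho}$, whose square is rational. The table and the duplication formula now give
\begin{equation}\label{E:JF}
\mathcal J_\nu=c_1\cdot2^{-\sum_\beta\epsilon_\beta s_\beta(\nu)}\cdot\frac{\pi^{\dim N-\ell/2}}{\Gamma_N(\nu)}\cdot F_\nu,\qquad c_1^2\in\Q^\times,
\end{equation}
with $c_1$ independent of $\nu$. Both sides are entire, so this holds for all $\nu$.

\smallskip
\emph{Step 4: Laplace's method.} The substitution $t\mapsto xt$ gives
\[
F_\nu(H+\rho^\vee\log x)=x^{\<\nu,\rho^\vee\>}\int h(t)^{\nu^*}e^{-x\Phi_H(t)}\prod_j\frac{dt_j}{t_j}.
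\]
We have $J^x(X\varphi)=x\,\ii\eta(X)J^x(\varphi)$ for $X\in\fn_\C$, and $\ii\eta$ is rational. By the Poincar\'e--Birkhoff--Witt theorem, we may therefore assume that $u$ is a rational element of $U(\fa_\C)$. Differentiate \eqref{E:calJ} at $H=0$. This produces a $\Q(\nu)[x]$-linear combination of the integrals of $h(t)^{\nu^*}R(t)e^{-x\Phi_0(t)}$, where $R$ is a Laurent polynomial over $\Q$.

The point $t^\circ$ is the unique minimum of $\Phi_0$ and is non-degenerate. In the variables $\log(t_j/t_j^\circ)$, the Taylor coefficients of $\Phi_0$ and $R$ are rational, and those of $h(t)^{\nu^*}/h(t^\circ)^{\nu^*}$ lie in $\Q(\nu)$. The moments of a Gaussian law with rational covariance are rational. So Laplace's method gives for each integral an expansion
\[
h(t^\circ)^{\nu^*}(\det{\rm Hess}\,\Phi_0)^{-1/2}\left(\frac{2\pi}x\right)^{\ell/2}e^{-bx}\Big(R(t^\circ)+\sum_{k\ge1}R_kx^{-k}\Big),\qquad R_k\in\Q(\nu).
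\]
With \eqref{E:JF}, this proves the expansion for
\[
c=c_1\,2^{\ell/2}(\det{\rm Hess}\,\Phi_0)^{-1/2},\qquad\xi(\nu)=2^{-\sum_\beta\epsilon_\beta s_\beta(\nu)}h(t^\circ)^{\nu^*}.
\]
Finally, if $\nu=2\mu_\fa=\mu+\bar\mu$, then all $s_\beta(\nu)$ and $\nu^*_\beta$ are integers, so $\xi(\nu)\in\Q^\times$.
\end{proof}

\subsection{Arbitrary $K$-types}

The next two lemmas reduce the Jacquet integral of any $K$-finite section to the spherical case.

\begin{lemma}\label{L:factor}
Let $\mu\in X^*(T)$, and let $\varphi\in\Q[K_\spl]$ satisfy $\varphi(mk)=\mu(m)^{-1}\varphi(k)$ for $m\in M$. For every large integer $q$, there is $P\in\Q[G_\spl]$ with $P|_K=\varphi$ and $P(tng)=t^{-\mu-4q\rho}P(g)$ for $t\in T$ and $n\in N$.
\end{lemma}

\begin{proof}
Since $B_\C\cap K_\C=M_\C$, the formula $P_0(tnk)=t^{-\mu}\varphi(k)$ defines a regular function over $\Q$ on the open set $B_\C K_\C$. Let $d\in\Q[G_\spl]$ be the function with $d(nt\bar n)=t^{-2\rho}$. It vanishes exactly off $B_\C\bar B_\C$. Put $d_0(g)=d(g\theta(g)^{-1})$, so that $d_0(tnk)=t^{-4\rho}$.

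If $d_0(g)\ne0$, then $\mathfrak b'=\Ad(g^{-1}){\rm Lie}(B)_\C$ is opposite to $\theta\mathfrak b'$. Hence $\mathfrak b'+\fk_\C=\g$. The double coset of $g$ is then open, so $g\in B_\C K_\C$. Thus $B_\C K_\C=\{d_0\ne0\}$, and $P=P_0d_0^q$ is regular on $G_\spl$ for large $q$.
\end{proof}

\begin{lemma}\label{L:Kostant}
For $p\in\Q[N_\spl]$ there is $u\in U(\g_\spl)\otimes\Q[\fa^*][x,x^{-1}]$ such that
\[
\int_Np(n)\varphi_\nu^\circ(wn)e^{-\ii x\eta(n)}dn=J^x(u(\nu,x)\varphi_\nu^\circ)
\]
for all $x>0$, whenever ${\rm Re}\,\nu$ is sufficiently dominant.
\end{lemma}

\begin{proof}
Restrict the sections of $I(-\nu)$ to $wN$. Then $\g_\spl$ acts by first order differential operators on $N$ with coefficients in $\Q[\fa^*]\otimes\Q[N_\spl]$. These are the negative transposes of the operators for $I(\nu)$. They preserve
\[
\mathcal M=\Q[\fa^*]\otimes\Q[N_\spl]\,e^{-\ii\eta}.
\]
On $\mathcal M\otimes\C$, the algebra $\fn$ acts by the right regular action. So (K) applies, and the Whittaker vectors are $\C[\fa^*]e^{-\ii\eta}$. Hence $e^{-\ii\eta}$ generates $\mathcal M$ over $U(\g_\spl)\otimes\Q[\fa^*]$, say $pe^{-\ii\eta}=u_1e^{-\ii\eta}$.

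We may assume that $p$ is homogeneous of degree $k$ under conjugation by $a(x)$. Conjugating gives
\[
pe^{-\ii x\eta}=x^{-k}\big(\Ad(a(x))^{-1}u_1\big)e^{-\ii x\eta}.
\]
Every $U(\g)$-derivative of $\varphi_\nu^\circ$ is $O(\varphi_{{\rm Re}\,\nu}^\circ)$. On $wN$, this decays faster than any prescribed power of $Q$ once ${\rm Re}\,\nu$ is sufficiently dominant. So we may integrate by parts, and the lemma follows.
\end{proof}

Let $\chi$ be any character of $T$, with $\chi|_A=e^\nu$. Choose $\mu\in X^*(T)$ with $\chi|_M=\mu^{-1}|_M$. Then $\chi^{-1}|_M=\bar\mu^{-1}|_M$. After adding a multiple of $4\rho$ to $\mu$, we may assume that $\mu$ is dominant and that
\[
\nu^\pm=\pm\nu+\mu_\fa
\]
have strictly dominant real parts. Choose $\epsilon\in\{1,\ii\}$ with $\epsilon^2=\chi(z)$, and put
\begin{equation}\label{E:varpi}
\varpi^\pm=\epsilon\,(2\pi)^{\<\pm\nu-\rho,\rho^\vee\>}\cdot\frac{c\,\xi(\nu^\pm)\,\pi^{\dim N}}{\Gamma_N(\nu^\pm)}\in\C^\times .
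\end{equation}
For $E\supset\Q(\nu)$, let $I(\chi^{\pm1})_E$ be the space of sections whose restriction to $K$ lies in $E[K_\spl]$. It is an $E$-form of the space of $K$-finite vectors. It is stable under $\mathcal U$, because the Iwasawa decomposition of $\g$ is rational. For $\varphi\in I(\chi^{\pm1})$, put $W_\varphi(g)=J^{\pm2\pi}(g\varphi)$.

\begin{prop}\label{P:principal}
For $\varphi\in I(\chi^{\pm1})_E$, the function $W_\varphi$ has an expansion \eqref{E:expansion} with all $c_j(W_\varphi)\in\varpi^\pm E$. For each sign, $c_j(W_\varphi)\ne0$ for some $\varphi$ and some $j$.
\end{prop}

\begin{proof}
The two cases are exchanged by $(\chi,\mu,\eta)\mapsto(\chi^{-1},\bar\mu,-\eta)$, so we treat the sign $+$. Put $x=2\pi y$. A change of variables gives
\[
W_\varphi(a(y))=y^{\<\rho-\nu,\rho^\vee\>}J^x(\varphi).
\]
We may assume that $\varphi|_K\in\Q[K_\spl]$. By Lemma \ref{L:factor}, $\varphi=P\varphi^\circ_{\nu'}$ with $\nu'=\nu^++4q\rho$. The Galois conjugate of $n\mapsto P(wn)$ is $P(zwn)=\chi(z)P(wn)$. So $P(wn)=\epsilon\,p(n)$ with $p\in\Q[N_\spl]$. Let $\nu$ vary with $P$ fixed. Lemma \ref{L:Kostant} and analytic continuation by (J) give, for all $\nu$,
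\[
J^x(\varphi)=\epsilon\,J^x(u(\nu',x)\varphi_{\nu'}^\circ).
\]
Now apply Proposition \ref{P:spherical}. We have $\xi(4q\rho)\in\Q^\times$ and $\Gamma_N(\nu')/\Gamma_N(\nu^+)\in E^\times$. Therefore the expansion of $W_\varphi(a(y))$ lies in
\[
\varpi^+\,x^{\<\rho+\mu+4q\rho,\rho^\vee\>-\ell/2}e^{-bx}\,E((x^{-1})),
\]
and the exponent of $x$ is in $\frac12\Z$. This proves the first assertion.

For the second, take the irreducible algebraic representation of lowest weight $-\mu$. Let $P(g)$ be the lowest weight coefficient of $g$ applied to a highest weight vector. Then $\varphi=P\varphi_{\nu^+}^\circ$ is a $K$-finite element of $I(\chi)$, and $P(wn)$ is a non-zero constant. So $J^x(\varphi)$ is a non-zero multiple of $J^x(\varphi_{\nu^+}^\circ)$, whose expansion is non-zero. Since $I(\chi)_E$ spans the $K$-finite vectors, the assertion follows.
\end{proof}

\subsection{Gamma factors}

\begin{lemma}\label{L:gamma}
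Let $V$ be an irreducible subquotient of $I(\chi)$, with $a_k$ as in \eqref{E:ak}. Then
\[
\prod_k\Gamma^*\left(\frac{1+a_k}2\right)\in\pi^{\dim A/2}\,\Gamma_N(\nu^+)\Gamma_N(\nu^-)\,\Q(\nu)^\times .
\]
\end{lemma}

\begin{proof}
Let $\phi$ be a Langlands parameter of $W_\R=\C^\times\sqcup j\C^\times$, with $\phi(t)=t^\lambda\bar t^{\lambda'}$ on $\C^\times$. Put $y(\phi)=\exp(\pi\ii\lambda)\phi(j)\in{}^LG$. If $L(s,\Ad\circ\phi)=\prod\Gamma_\R(s+a_k)$, then the $e^{\pi\ii a_k}$ are the eigenvalues of $\Ad(y(\phi))$. This is checked directly on the irreducible representations of $W_\R$.

All irreducible subquotients of a standard representation with parameter $\phi$ have parameters whose element $y$ is $\widehat G$-conjugate to $y(\phi)$. Indeed, the class of $y$ is constant on each connected component of the geometric parameter space of \cite[Chapters 5--6]{ABV92}, and multiplicities between different components vanish by \cite[Corollary 1.25]{ABV92}. In the Grothendieck group, $I(\chi)$ is a sum of standard representations with the parameter $\phi_\chi$ of $\chi$. So $y(\phi_V)$ is conjugate to $y(\phi_\chi)$. Multiplying $\chi$ by an algebraic character does not change the class of $y(\phi_\chi)$, as one checks for the tori $\R^\times$, $\C^\times$ and $\U(1)$. Since $\chi\mu$ is trivial on $M$ and equals $e^{\nu^+}$ on $A$, the element $y(\phi_V)$ is conjugate to $\exp(\pi\ii\nu^+)\rtimes j$.

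On ${\rm Lie}(\widehat T)$, this element has the eigenvalue $1$ with multiplicity $\dim A$, and its other eigenvalues are $-1$. On the positive root spaces, its eigenvalues are the $e^{\pi\ii a}$ with $a\in A_\beta(\nu^+)$ and $\beta\in\Sigma$. On the negative root spaces they are the inverses of these. Since $\nu^++\nu^-=\mu+\bar\mu$, the table shows that the inverses are the $e^{\pi\ii a}$ with $a\in A_\beta(\nu^-)$. This determines the $a_k$ modulo $2\Z$. The lemma follows from $\Gamma^*(t+1)\in\Q(t)^\times\Gamma^*(t)$ and $\Gamma(\frac12)=\sqrt\pi$.
\end{proof}

\subsection{Proof of Theorem \ref{T:arch}}

By Casselman's subrepresentation theorem, we may assume that $V\subset I(\chi)$. Then $V^\vee$ is a quotient of $I(\chi^{-1})$, and $\Q(\nu)=\Q(\lambda)$. By (E) and (J), the functional $J^{2\pi}$ is non-zero on $V$. For $\varphi\in V$ and $\varphi'\in I(\chi^{-1})$, Proposition \ref{P:reg} gives
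\[
I_\infty(\varphi\otimes\varphi')=W_\varphi(1)W_{\varphi'}(1).
\]
The left side depends only on the image of $\varphi'$ in $V^\vee$. Hence $\varphi\mapsto W_\varphi$ and $\varphi'\mapsto W_{\varphi'}$ realize the Whittaker models of $V$ and $V^\vee$, and
\begin{equation}\label{E:bracket}
[W_\varphi,W_{\varphi'}]_\infty=(\varphi,\varphi').
\end{equation}
Assertion (1) now follows from Proposition \ref{P:principal}.

By the same proposition, some $c_j$ is non-zero on the Whittaker model of $V^\vee$. Applying this to $(V^\vee,-\eta)$ in place of $(V,\eta)$, we get the same for $V$. The functions $W$ with $c_j(uW)=0$ for all $j$ and all $u\in\mathcal U$ form a $(\g,K)$-submodule. By irreducibility, the functionals $W\mapsto c_j(uW)$ have no common kernel on either model.

From now on we consider only $K$-finite vectors. The kernel of $I(\chi^{-1})\to V^\vee$ is the common kernel of the functionals $\varphi'\mapsto c_j(uW_{\varphi'})/\varpi^-$, and these are defined over $E$ by Proposition \ref{P:principal}. So this kernel is defined over $E$. The integral over $K$ is the Reynolds operator of $K_\spl$, which is defined over $\Q$. Hence the pairing $v_0^{-1}(\cdot,\cdot)$ of \eqref{E:pairing} is defined over $E$, and so is the annihilator $V$ of the kernel. We obtain $E$-forms $V_E$ and $V_E^\vee$.

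If a family of $E$-rational functionals has no common kernel, a vector is $E$-rational exactly when all its values lie in $E$. One sees this by expanding the vector in a basis of $\C$ over $E$ containing $1$. Therefore
\[
\W(V,\psi_{N,\infty})_E=\{W_\varphi/\varpi^+\mid\varphi\in V_E\},\qquad
\W(V^\vee,\psi_{N,\infty}^{-1})_E=\{W_{\varphi'}/\varpi^-\mid\varphi'\in V_E^\vee\}.
\]
This proves (2).

By \eqref{E:bracket}, the pairing $[\cdot,\cdot]_\infty$ on these spaces takes values in $v_0(\varpi^+\varpi^-)^{-1}E$. The numbers $\epsilon^2$, $c^2$ and $\xi(\nu^+)\xi(\nu^-)=\xi(2\mu_\fa)$ are rational, and $\<2\rho,\rho^\vee\>=h_G+\dim N$. So \eqref{E:varpi} gives
\[
\varpi^+\varpi^-\in\frac{\pi^{\dim N-h_G}}{\Gamma_N(\nu^+)\Gamma_N(\nu^-)}\,\Q^\times .
\]
By Lemmas \ref{L:K} and \ref{L:gamma}, and since $\dim M+\dim A=\rk G$, we conclude that
\[
\frac{\varpi^+\varpi^-}{v_0}\in\pi^{-h_G+(\dim N+\rk G-\rk K)/2}\prod_k\Gamma^*\left(\frac{1+a_k}2\right)^{-1}E^\times=\Omega(V)E^\times .
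\]
This proves (3), and with it Theorem \ref{T:arch}.\qed

\subsection{Comparison with the formula for $\U(2,1)$}

Let $V$ be the generic discrete series of $\U(2,1)$ with infinitesimal character $\alpha_1>\alpha_2>\alpha_3$, and put $d=\alpha_1-\alpha_3$. Here $b=4$ and $h_G=1$, so $\Omega(V)\in\pi^{-1}\Q^\times$. In \cite[Lemma 4.10 and Proposition 4.13]{Che25}, the theta correspondence gives a Whittaker function in the minimal $K$-type with
\[
W({\rm diag}(a,1,a^{-1}))=a^{d+2}K_{\alpha_2-\alpha_3}(4\sqrt2\pi a),\qquad[W,\overline W]_\infty^{-1}\in\pi^{2d+2}\Q^\times .
\]
Passing to our maximal compact subgroup amounts to setting $a=\sqrt2\,y$. Then $|W|^2$ is asymptotic to a rational multiple of $\pi^{-2d-3}(2\pi y)^{2d+3}e^{-16\pi y}$. After $W$ is scaled to have leading coefficient $1$, we get $[W,\overline W]_\infty^{-1}\in\pi^{-1}\Q^\times$, in agreement with Theorem \ref{T:arch}.

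\end{document}
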